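# DENSITY OF KINKS AFTER A TWO-RATE QUENCH IN AN OVERDAMPED SYSTEM

Claude

*Autonomous unpublished manuscript*

**The density of kinks formed in a quench of the overdamped one dimensional $\phi^4$ model is derived from the full nonlinear equation at weak noise, with its exact prefactor. The quench times $\tau_-$ before and $\tau_+$ after the critical point are independent. A sufficiently slow approach gives a density proportional to $(\tau_-\tau_+)^{-1/8}$, up to an explicit logarithm. On a small ring the dependence on $\tau_-$ becomes $\tau_-^{-1/4}$. Both exponents proposed by Dziarmaga are thus realized by actual kinks, although his eighth root fails when $\tau_-=\tau_+$. For a still slower approach the critical field is not Gaussian, and the density saturates at a value fixed by the quartic oscillator. Kinks formed after a slow approach are strongly clustered.**

A symmetry breaking transition crossed in a finite time leaves topological defects behind. Their density is the main observable record of the crossing, in cosmology [1] as well as in the laboratory [2].

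For the overdamped $\phi^4$ model in one dimension, Zurek's freeze-out argument [2,3] gives a density of kinks proportional to $\tau^{-1/4}$, where $\tau$ is the quench time. Dziarmaga [4] linearized the model, smoothed the field at the critical instant over one kink width, and counted its zeros. He found $\tau^{-1/8}$ on the line and $\tau^{-1/4}$ on a small ring. Lythe, and Moro and Lythe [5], followed the linearized field until it saturates and obtained $\tau^{-1/4}$ with a logarithmic correction; see also [6]. These calculations assume that zeros of a Gaussian field become kinks. Antunes, Gandra and Rivers [7] simulated quenches with different rates on the two sides of the transition and concluded that only the second rate matters. The closest rigorous works known to us [8,9] derive a Gaussian sign pattern for a sudden quench without critical correlations.

Here the nonlinear term is kept at all times. We prove that after a slow approach the density of kinks is a product of two factors. One is the probability density of the critical field at zero, and the other depends only on the temperature and on the delay of the instability. The critical field need not be Gaussian. The idea that zeros of a smoothed Brownian path measure its local time is due to Wschebor; see the review [10]. What has to be shown is that the nonlinear dynamics produces this situation and then turns almost every zero into exactly one kink.

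The model is defined on a ring of length $L$ by

$$\dot\phi=\phi''-2a(t)\phi-2\phi^3+\eta,\qquad E\,\eta(t,x)\eta(t',x')=2T\delta(t-t')\delta(x-x'),\tag{1}$$

with centered Gaussian noise. All estimates are uniform in $L$, so they include the thermodynamic limit. The transition takes place at $t=0$. For $t<0$, $a$ is continuous, nonnegative and nonincreasing. For $t>0$, the growth rate $\gamma=-2a$ is positive, nondecreasing and concave. A jump at $t=0$ is allowed. The main example, with $A>0$ fixed, is

$$a(t)=\begin{cases}\min(A,\,-t/\tau_-),&t<0,\\ -\min(1,\,t/\tau_+),&t>0.\end{cases}\tag{2}$$

The quench of Ref. [4] has $\tau_-=\tau_+$. The solution is started in the infinite past. This is unambiguous: by the maximum principle, two solutions driven by the same noise since $t_0$ differ at $t\le0$ by at most $(t-t_0)^{-1/2}$. We write $\phi_0=\phi(0,\cdot)$.

The approach to the transition defines a time $\theta$, a length $\xi$ and an amplitude $\alpha$. Put

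$$\xi=\min(L,\sqrt\theta),\qquad \alpha^2=T\theta/\xi,\tag{3}$$

and let $\theta$ be the largest number with $\theta a(-\theta)\le1$ and $\alpha^2\theta\le1$. At least one of these is an equality, and $\alpha^2\ge T\xi$.

The scales after the transition are defined through $G(t)=-2\int_0^ta(s)\,ds$, which is nonnegative for both signs of $t$. With $\hat t,t_*>0$, let

$$G(\hat t)=1,\quad \epsilon=T\hat t^{\,3/2},\quad \Lambda=\tfrac12\ln\frac1\epsilon,\quad G(t_*)=\Lambda,\quad \ell=\sqrt{t_*}.\tag{4}$$

Thus $t_*$ is the delay after which the field saturates. We observe the system at any time $t>0$ with

$$\Lambda+\Lambda^{1/10}\le G(t)\le\tfrac32\Lambda.\tag{5}$$

The vacua are then $\pm m$, with $m=\sqrt{\gamma(t)/2}$. A *kink* is a maximal open interval on which $|\phi|<m/2$ and at whose ends $\phi$ has opposite signs. Antikinks are included. Let $n$ be the mean number of kinks per unit length, and $N_R$ the number with midpoint in a given interval of length $R$. Below, $c$ and $C$ are positive absolute constants, and $\simeq$ means that the ratio tends to 1.

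**Theorem.** *Let $\epsilon\to0$ and $L/\ell\to\infty$ along any sequence of protocols, temperatures, lengths and observation times (5).*

*(a) Suppose $\theta/t_*\to\infty$. Let $\rho$ be the probability density of $\phi(0,0)$ at zero. Then $c\le\alpha\rho\le C$ and*

$$n\simeq\frac{\rho\sqrt T}{(2\pi^3t_*)^{1/4}}.\tag{6}$$

*Moreover, far enough along the sequence,*

$$\operatorname{Var}N_R\ge c\sqrt{R/\ell}\;E N_R\qquad\text{for }\ell\le R\le c\,\xi.\tag{7}$$

*(b) Suppose $\theta/t_*$ is bounded. Then*

$$n\simeq\frac1{2\pi}\sqrt{\frac{I_{3/2}}{I_{1/2}}},\qquad I_\nu=\int_{-\infty}^{\infty}\frac{e^{-2G(s)}\,ds}{[t_*+\max(-s,0)]^{\nu}}.\tag{8}$$

Part (a) is the main result. Part (b) is what the Gaussian method of Ref. [5] predicts, and it is included so that all ratios of the two rates are covered. The proof treats the critical field, its linear growth, the saturation, and the counting of kinks, in this order. The scaling laws are extracted afterwards.

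We begin with the symmetric phase. Let $P_s$ be the heat semigroup of the ring and $p_s$ its kernel, so that

$$p_s(0)\le(4\pi s)^{-1/2}+L^{-1},\qquad \int|p_s'|\le Cs^{-1/2}e^{-cs/L^2}.\tag{9}$$

The symbol $\|\cdot\|_p$ denotes the $L^p$ norm of a random variable. Let $Z_\theta$ be the stationary solution of $\dot Z_\theta=Z_\theta''-Z_\theta/\theta+\eta$. By (9) its variance is at most $C\alpha^2$.

For even $p$, multiply the equation for $v=\phi-Z_\theta$ by $v^{p-1}$, integrate over the ring and take the mean. The Laplacian gives a nonpositive term, and $-2\,\mathrm{sgn}(v)(v+Z_\theta)^3\le-|v|^3+C|Z_\theta|^3$. By Hölder's inequality, $V(t)=\|v(t,0)\|_p$ obeys

$$\dot V\le-2a(V-\mu)-(V^3-\mu^3)+\mu/\theta,\qquad \mu=C\sqrt p\,\alpha\ge\alpha .$$

Start from $v=0$ at $t_0\to-\infty$. If $\alpha^2\theta=1$, the right side is negative for $V\ge2\mu$. If $\theta a(-\theta)=1$, the same holds for $t\le-\theta$, and $V$ cannot exceed $3\mu$ in the remaining time. Hence

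$$\|\phi(t,x)\|_p\le C\sqrt p\,\alpha\qquad(t\le0).\tag{10}$$

On $[-\theta,0]$ the drift $2a\phi+2\phi^3$ therefore has norm at most $Cp^{3/2}\alpha/\theta$. Put $W=\int_{-\theta}^0P_{-s}\eta\,ds$. Duhamel's formula from time $-\theta$ and (9) give

$$\|(\phi_0-W)'(x)\|_p\le Cp^{3/2}\alpha\xi/\theta\le Cp^{3/2}\sqrt{T/\xi}.\tag{11}$$

The spectrum of $W$ is at most $T/k^2$, so its increments have variance at most $T|x-x'|$. Use (11) for distances below $\xi$, and (10) or periodicity for larger ones. This yields

$$\|\phi_0(x)-\phi_0(x')\|_p\le Cp^{3/2}\sqrt{T|x-x'|}.\tag{12}$$

If $\theta a(-\theta)=1$, then $G(-s)\le2$ for $0\le s\le\theta$, and $G(-s)\ge2(s/\theta-1)$ for $s\ge\theta$. In that case the solution $\phi^{\rm lin}$ of (1) without the cubic term satisfies

$$\|\phi_0(x)-\phi_0^{\rm lin}(x)\|_p\le C_p\alpha^3\int_0^\infty e^{-G(-s)}ds\le C_p\alpha^3\theta.\tag{13}$$

Kinks will form where $\phi_0$ is atypically small, so moments are not enough. We also need the law of $\phi_0$ near zero, which we obtain by Bismut's integration by parts [11].

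If $L\le\sqrt\theta$, let $\omega(x)=1$. Otherwise let $0\le\omega\le1$ be a fixed smooth even bump, scaled to equal 1 on $|x|\le\xi/4$ and to vanish on $|x|\ge\xi/2$. For $-\theta\le t\le0$ put

$$\psi=(1+t/\theta)\,\omega,\qquad f=\dot\psi-\psi''+(2a+6\phi^2)\psi,\qquad \Xi=\frac1{2T}\iint f\eta\,dx\,dt .$$

The force $f$ is adapted, and the linear response of $\phi$ to it is exactly $\psi$. Since $2a+6\phi^2\ge0$, the response kernel is bounded by the heat kernel, so $\phi_0$ is Malliavin differentiable. The duality between this derivative and the Itô integral gives

$$E\,\partial_h\mathcal F(\phi_0+h\omega)\big|_{h=0}=E\,\Xi\,\mathcal F(\phi_0),\qquad E\,\Xi^2\le\frac{C\xi}{T\theta}=\frac C{\alpha^2}.\tag{14}$$

Here $\mathcal F$ is a smooth function, bounded together with its gradient, of finitely many linear functionals of $\phi_0$. It may also depend on the noise at positive times.

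In particular, $\phi_0(0)$ has the density $E[\Xi\,1_{\phi_0(0)>u}]$ at $u$. This density is at most $C/\alpha$. By the Cauchy–Schwarz inequality, its values at $u$ and $u'$ differ by at most

$$C\alpha^{-3/2}|u-u'|^{1/2}.\tag{15}$$

To bound $\rho$ from below, add to the noise a force $hf_0$, where $f_0=\alpha\omega(x)/(s\theta)$ for $-s\theta<t<0$ and $s$ is small. Let $\Phi(h)$ be the resulting value of $\phi(0,0)$. By the comparison principle the field is nondecreasing and $\alpha$-Lipschitz in $h$. For $h\ge1$, Duhamel's formula and (10) give

$$\Phi(h)\ge\Phi(0)+\alpha h/2-\mathcal R,\qquad E|\mathcal R|\le Cs\alpha h^3 .$$

Fix $h$ large and then $s$ small. Then $\Phi(h)>0$ with probability at least $3/4$, and by symmetry the same is true of $\Phi(-h)<0$. So $\Phi$ has a root in $[-h,h]$ with probability at least $1/2$.

Now write $\eta=\zeta f_0+\eta^\perp$, where the Gaussian variable $\zeta$ is independent of $\eta^\perp$ and has variance $2T/\iint f_0^2\in[2s,4s]$. With probability at least $1/4$ in $\eta^\perp$, the value $\phi(0,0)$ is an $\alpha$-Lipschitz function of $\zeta$ with a root in $[-C,C]$. Hence $\Pr(|\phi_0(0)|\le u)\ge cu/\alpha$ for $0<u\le\alpha$. This proves $c\le\alpha\rho\le C$.

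We turn to the growth of the field after the transition. Equation (1) keeps its form when $t$, $x$ and $\phi$ are measured in units of $\hat t$, $\hat t^{1/2}$ and $\hat t^{-1/2}$. Until the end of the proof we may therefore take $\hat t=1$ and $T=e^{-2\Lambda}$.

Concavity gives $G\le t\gamma\le2G$ and $\dot\gamma\le\gamma/t$. Thus $G/t$ is nondecreasing, $G/t^2$ is nonincreasing, $\sqrt\Lambda\le t_*\le\Lambda$, and all times in (5) are below $2\Lambda$. Put $D=\Lambda^{1/10}$ and define $t_1>0$ by $G(t_1)=\Lambda-D$. Then $t_1\simeq t_*$. The kinks will be matched with the zeros of

$$Y=P_{t_1}\phi_0+\int_0^{t_1/2}e^{-G(s)}P_{t_1-s}\eta\,ds,\qquad y(z)=Y(\ell z)/\sigma.\tag{16}$$

In case (a) take $\sigma=\sqrt{T\ell}$ and $\kappa=\sigma/\alpha$. Since $\alpha^4\le T/\xi$, we have $T^{1/4}\le\kappa\le\sqrt{\ell/\xi}\to0$. In case (b) take $\kappa=1$, and let $\sigma^2$ be the variance of $Y^{\rm lin}(0)$, where $Y^{\rm lin}$ is defined by (16) with $\phi_0^{\rm lin}$.

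Write $X=y(0)$ and $M=\sup_{|z|\le1}(|y'|+|y''|)$. Let $n_0$ be the right side of (6) or (8). We claim that $\sqrt T/\Lambda\le\sigma\le\Lambda\sqrt T$, that $c\kappa\le\ell n_0\le C\kappa$, that all moments of $M$ are bounded, and that

$$\Pr(|X|\le h)\le C\kappa h\qquad(h\ge1/\Lambda),\tag{17}$$

$$E\big[M;\ |X|\le M,\ M>\Lambda^{1/100}\big]\le C\kappa\Lambda^{-2},\tag{18}$$

$$\tfrac12\Lambda\,E\big[|y'(0)|;\ |X|<1/\Lambda\big]\simeq\ell n_0.\tag{19}$$

Consider case (a). The bounds on $\sigma$ and $n_0$ are already known. The noise term in (16) contributes $O(1/\ell)$ in every $L^p$ to $y$ and to each of its derivatives. By (12), all derivatives of $y$ have bounded moments, and hence so has $M$.

Put $\Omega(z)=P_{t_1}\omega(\ell z)/P_{t_1}\omega(0)$ and note that $P_{t_1}\omega(0)\to1$. The function $\tilde y=y-X\Omega$ is invariant under $\phi_0\to\phi_0+h\omega$. Also $\tilde y'(0)=y'(0)$, because $\Omega$ is even. Apply (14) to a primitive in $X$, and extend from smooth to Borel functions $H\ge0$ by a monotone class argument. This gives

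$$E\,H(X,\tilde y)=\frac{\sigma}{P_{t_1}\omega(0)}\,E\Big[\Xi\int_{-\infty}^XH(u,\tilde y)\,du\Big]\le C\kappa\,\Big\|\int H(u,\tilde y)\,du\Big\|_2\tag{20}$$

whenever the last norm is finite. The bound (17) follows at once.

Either $\Omega\equiv1$, or $|\Omega'|+|\Omega''|\le C\ell/\xi$ and $\|X\|_p\le C_p\sqrt{\xi/\ell}$. So $\tilde M$, defined like $M$ but from $\tilde y$, has bounded moments, and $|X|\le M$ implies $M\le2\tilde M$. By (20), the left side of (18) is at most $C\kappa\|\tilde M^2\,1_{2\tilde M>\Lambda^{1/100}}\|_2$. This proves (18).

By (20) again, the left side of (19) equals

$$(1+o(1))\,\sigma\,E\big[\Xi\,|y'(0)|\,H_0(X)\big],\tag{21}$$

where $H_0$ rises linearly from 0 to 1 on $[-1/\Lambda,1/\Lambda]$ and is constant on either side. This mean factorizes, because the slope is made by recent noise and the sign by old noise. To see this, put $b=\ell\xi$, so that $\ell^2\ll b\ll\xi^2$.

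The noise of the time interval $(-b,0)$ contributes to $y'(0)$, through $W$, a Gaussian variable $g_0$ with variance

$$\frac\ell T\,2T\int_0^b ds\int (p'_{t_1+s})^2dx=\ell\,[p_{2t_1}(0)-p_{2t_1+2b}(0)]\to(8\pi)^{-1/2}.$$

The rest of $W$ contributes a variance at most $\ell p_{2b}(0)\to0$. By (11), $\phi_0-W$ contributes $O(\sqrt{\ell/\xi})$. Thus $y'(0)-g_0\to0$ in every $L^p$.

Stopping the integral $\Xi$ at time $-b$ changes it by at most $C\alpha^{-1}\sqrt{b/\theta}=o(1/\alpha)$ in $L^2$. In the same norm, $\phi_0(0)$ differs from $Y(0)$ by $O(\sqrt{T\ell})$, and from $\phi_b=(P_b\phi(-b))(0)$ by $O(T^{1/2}b^{1/4}+\alpha b/\theta)$. Both errors are $o(\alpha)$, and the density of $\phi_0(0)$ is at most $C/\alpha$. Hence $H_0(X)$, $1_{\phi_0(0)>0}$ and $1_{\phi_b>0}$ agree with probability tending to 1.

The stopped $\Xi$ and $\phi_b$ are independent of $g_0$. By Hölder's inequality, the mean in (21) is therefore

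$$E|g_0|\;E[\Xi\,1_{\phi_0(0)>0}]+o(1/\alpha)\simeq(2\pi^3)^{-1/4}\rho ,$$

which is (19).

In case (b), $\alpha^2\theta=T\theta^{3/2}\to0$, so (13) applies. The bounds on $G$ show that the normalized weight $e^{-2G(s)}$ has exponential tails on the scale $\theta=O(t_*)$ for $s<0$, and on the scale 1 for $s>0$. Since $L\gg\ell$, the independent Gaussian variables $Y^{\rm lin}(0)$ and $(Y^{\rm lin})'(0)$ have variances asymptotic to

$$\frac{2T}{\sqrt{8\pi}}\,I_{1/2}\qquad\text{and}\qquad\frac{2T}{\sqrt{8\pi}}\,\frac{I_{3/2}}4 .$$

Here $c/\ell\le I_{1/2}\le C\ell$ and $c\le\ell^2I_{3/2}/I_{1/2}\le1$. The $j$th derivative of $Y^{\rm lin}$ has variance at most $C_j\sigma^2\ell^{-2j}$. By (13), $y$ and its derivatives differ from their Gaussian counterparts by $O(T\Lambda^3)$ in every $L^p$. Such errors exceed $\sqrt T$ only with a probability smaller than any power of $T$. So (17) and (19) follow from the Gaussian integrals, and (18) follows from the bounded moments of $M$. The claim is proved.

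Next comes the saturation, which is treated for each realization of the noise. Define the kink width and a somewhat larger radius by

$$w=\gamma(t_1)^{-1/2},\qquad r=wD^2,\qquad\delta=r/\ell .$$

Then $(2\Lambda)^{-1/2}\le w\le1$. The ratio $\ell/w$ is of order $\Lambda^{1/2}$, and $\delta$ is of order $\Lambda^{-3/10}$.

Extend all fields periodically to the line and put $Z(s)=\int_0^sP_{s-s'}\eta\,ds'$. Let $K\ge1$ be the least number which bounds $|\phi_0(0)|$, bounds the Hölder-$\frac14$ constant of $Z(t,\cdot)$ on $[-1,1]$, and satisfies

$$|\phi_0(x)-\phi_0(0)|+|Z(s,x)|\le K\sqrt T\,(1+|x|)\qquad(x\in\mathbb R,\ 0\le s\le2\Lambda).$$

Apply Kolmogorov's continuity criterion on unit boxes, using (10), (12) and $\alpha\le1$, and sum over the boxes. This gives $\|K\|_p\le C\Lambda p^{3/2}$ for large $p$. The choice $p=c\Lambda^{4/3}$ and the Cauchy–Schwarz inequality show that

$$E[K^j;\ K>\Lambda^3]=O(T^k)\qquad\text{for all fixed }j,k\ge0.\tag{22}$$

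We shall prove the following three statements at the observation time $t$. In (i) and (ii), $K\le\Lambda^3$ and $x=\ell z$.

*(i) If $|x|\le4r$ and $|y|\ge1/\Lambda$ on $[z-\delta,z+\delta]$, then $|\phi(t,x)|>m/2$.*

*(ii) If $|x|\le2r$, $y(z)=0$ and $|y'|\ge\Lambda^{-1/4}$ on $[z-4\delta,z+4\delta]$, then $[x-2r,x+2r]$ contains exactly one kink, and $|\phi|>m/2$ at its ends.*

*(iii) The interval $[-w,w]$ meets at most $C$ kinks if $K\le\Lambda^3$, and at most $(K\Lambda)^C$ kinks in any case.*

Write $f_1\prec f_2$ for $|f_1|\le[K\Lambda(1+|x|)]^Cf_2$, where $f_2$ does not depend on $x$. This relation is preserved by $P_s$ for $s\le2\Lambda$, and by $\partial_xP_s$ up to the integrable factor $s^{-1/2}$. From now on $v=\phi-Z$. It obeys

$$\dot v=v''+\gamma(v+Z)-2(v+Z)^3,\qquad v(0)=\phi_0.\tag{23}$$

The reaction term has the sign opposite to $v$ when $|v|>|Z|+\sqrt{\gamma/2}$. Comparison with the solution $CK\Lambda(1+x^2+2s)$ of the heat equation gives $v\prec1$. Duhamel's formula then gives $v'(t)\prec1$. With the Hölder bound on $Z$, this proves the second half of (iii). For the rest assume $K\le\Lambda^3$.

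Let $u$ solve the noiseless equation from time $t_1$, with $u(t_1)=v(t_1)$. The same comparison gives $u\prec1$. Since the cubic term is monotone,

$$\partial_s|v-u|\le|v-u|''+\gamma|v-u|+\gamma|Z|+2|(u+Z)^3-u^3|$$

in the weak sense. At the observation time this gives

$$\phi-u\prec\sqrt T\,e^{G(t)-G(t_1)}\le T^{1/5}.\tag{24}$$

To find $u(t_1)$, integrate by parts in (16):

$$Y=P_{t_1}\phi_0+e^{-G(t_1/2)}P_{t_1/2}Z(t_1/2)+\int_0^{t_1/2}\gamma e^{-G}P_{t_1-s}Z\,ds.\tag{25}$$

In particular, $|Y-\phi_0(0)|\le\Lambda^4\sqrt T$ on $|x|\le\ell$.

Suppose first that $|\phi_0(0)|\le\Lambda^{10}\sqrt T$. The inequality $\partial_s|v|\le|v|''+\gamma|v|+\gamma|Z|+2|Z|^3$ then gives $\phi(s)\prec e^{G(s)-\Lambda}$. Compare (25) with

$$e^{-G(t_1)}v(t_1)=P_{t_1}\phi_0+\int_0^{t_1}e^{-G}P_{t_1-s}(\gamma Z-2\phi^3)\,ds .$$

Since $G(t_1/2)\ge G(t_1)/4$, the difference and its derivative are $\prec\sqrt Te^{-2D}$. Consequently

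$$\Big\|\frac{u(t_1,\ell\,\cdot)}{\sigma e^{G(t_1)}}-y\Big\|_{C^1[-1,1]}\le e^{-D}.\tag{26}$$

This holds, in particular, whenever $y$ has a zero in $[-1,1]$.

If $\phi_0(0)>\Lambda^{10}\sqrt T$, the field may saturate before $t_1$, and linearization is not available. In this case subtract a constant from $\phi_0$ so that its value at 0 becomes $\Lambda^{10}\sqrt T$. By the comparison principle for (23), this lowers $v$. The lowered problem satisfies (26) and has $y\ge1$ on $[-1,1]$. Negative values of $\phi_0(0)$ are treated symmetrically. In all cases, for $|z|\le1$,

$$\pm y(z)\ge1/\Lambda\quad\Longrightarrow\quad\pm w\,u(t_1,\ell z)\ge e^{-3D/2}.\tag{27}$$

To prove (i), take the positive sign and move the origin to $(t_1,x)$. Measure length, time and field in units of $w$, $w^2$ and $1/w$. The equation becomes $\dot u=u''+gu-2u^3$, on a time interval of length at most $\Lambda$, with $1\le g\le2$ and $0\le\dot g\le C/\Lambda$. The vacuum is $m=\sqrt{g/2}$. Initially $u\ge e^{-3D/2}$ on $|x|\le D^2$. Let $s_0\in[D,2D]$ be defined by $\int_0^{s_0}g=2D$. This is the beginning of the window (5).

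A spatially constant solution $B>0$ is given by

$$B(s)^{-2}=B(0)^{-2}e^{-2\int_0^sg}+4\int_0^se^{-2\int_{s'}^sg}\,ds' .$$

For every $B(0)\in[e^{-3D/2},\infty]$ it satisfies $B\simeq m$ at times $s\ge s_0$. Taking $B(0)=\infty$, we get $|u|\le C$ for $s\ge1$ and $|u|\le(1+o(1))m$ for $s\ge s_0$. Then $|u'|\le C$ for $s\ge2$ by Duhamel's formula. In view of (24), this completes the proof of (iii).

Taking instead $B(0)=e^{-3D/2}$, we get

$$(B-u)_+\le e^{2s}P_s\,(B(0)-u(0))_+\le e^{-cD^3}\qquad(|x|\le D^2/2,\ s\le s_0).$$

So $u$ stays positive in this region, and $u\ge0.9\,m$ there at time $s_0$.

For later times we use a barrier of the Fife–McLeod type [12]. The ratio $U=u/m$ obeys

$$\dot U=U''+2m^2(U-U^3)-(\dot m/m)U .$$

Let $|x|_*$ be a fixed smooth function, equal to $|x|$ outside $[-1,1]$ and with values in $[0,1]$ inside. Put

$$\underline U=Q-q(s),\qquad Q=\tanh\big[m\,(x_f(s)-|x|_*)\big],$$

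with $0\le q\le1/4$ and $x_f\ge D^2/5$. We have

$$(Q-Q^3)-(\underline U-\underline U^3)=q(1-3Q^2+3Qq-q^2)\le q\,[3(1-Q^2)-1].$$

The terms containing $\dot m$ are $O(1/\Lambda)$, and those due to the smoothing of $|x|$ are $O(e^{-cD^2})$. Therefore

$$\dot{\underline U}-\underline U''-2m^2(\underline U-\underline U^3)+\frac{\dot m}m\underline U\le(1-Q^2)(m\dot x_f+6q)-\dot q-q+\frac C\Lambda .$$

The right side is nonpositive if $\dot q=-q+C/\Lambda$ and $\dot x_f=-9q$. Start from $q(s_0)=1/4$ and $x_f(s_0)=D^2/4$. Then $x_f$ decreases only by $O(1)$ in a time $\Lambda$.

At time $s_0$ we have $\underline U\le3/4\le U$ for $|x|\le D^2/2$, and $\underline U\le-1.2\le U$ elsewhere. The comparison principle gives $U(s,0)\ge0.7$ throughout the window. With (24), this proves (i). It also shows that $u$ keeps the sign of $y$ at the point in question during all of $[t_1,t]$.

Under the assumptions of (ii), $u(t_1)$ is strictly monotone on $[x-2r,x+2r]$ by (26). Statement (i) applies at the two ends, with opposite signs, because $\delta\Lambda^{-1/4}\ge1/\Lambda$. We now use Sturm's theorem [13]: if a solution of $\dot u=u''+h(s,x)u$, with $h$ bounded, does not vanish at the ends of an interval, then its number of zeros in the interval cannot increase. So $u(t)$ changes sign exactly once. The number of kinks in the interval is odd, and by (24) three kinks would force three sign changes of $u$. This proves (ii).

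It remains to count. Call a point $x=\ell z$ *regular* if $K\le\Lambda^3$ when $x$ is taken as the origin, and if one of the bounds

$$|y|\ge1/\Lambda,\qquad|y'|\ge\Lambda^{-1/4}$$

holds on the whole of $[z-6\delta,z+6\delta]$.

Suppose both bounds fail for $z=0$. If $M\le\Lambda^{1/100}$, then $|y'|\le2\Lambda^{-1/4}$ on this interval, and $|X|\le C\Lambda^{-11/20}$. If $M>\Lambda^{1/100}$, then $|X|\le M$. Hence (17), (18) and (22) give

$$\Pr(0\text{ is irregular})\le C\kappa\Lambda^{-11/20},\tag{28}$$

$$\Lambda\,E\big[|y'(0)|;\ |X|<1/\Lambda,\ 0\text{ is irregular}\big]\le C\kappa\Lambda^{-1/4}.\tag{29}$$

Call a zero of $Y$ *good* if it lies within $2r$ of a regular point. Consider the integral $\frac12\Lambda\int1_{|y|<1/\Lambda}|y'|\,dz$ over the ring. The component of $\{|y|<1/\Lambda\}$ around a good zero contributes exactly 1 to it. Every regular point of this set belongs to such a component. By (19), (29) and translation invariance, the mean density of good zeros is $(1+o(1))n_0$.

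By (ii), the intervals of radius $2r$ around the good zeros contain one kink each, and they are disjoint. Take any other kink and a point $x$ in it. Then every point $x'$ within $w$ of $x$ is irregular. Indeed, if $x'$ were regular, (i) would give a point within $r$ of $x$ at which $|y|<1/\Lambda$. The bound on $y'$ would then give a zero within $r+w+\ell\Lambda^{-3/4}<2r$ of both $x$ and $x'$. That zero would be good, and the kink would already have been counted.

The number of these other kinks is thus at most $(2w)^{-1}$ times the integral, over irregular $x'$, of the number of kinks meeting $[x'-w,x'+w]$. By (iii), (22) and (28), their mean density is at most

$$C\kappa\Lambda^{-11/20}/w\le C\Lambda^{-1/20}\,\kappa/\ell=o(n_0).$$

This proves (6) and (8).

For (7), let $N'\le N_R$ be the number of good zeros in the middle half of an interval of length $R$ centered at 0. Then $EN'\simeq nR/2$. Since $\Omega\ge1-CR/\xi\ge1/2$ on the interval, $N'>0$ implies $|X|\le2\sup_{|z|\le R/\ell}|\tilde y|$. By (12), Kolmogorov's criterion and the bounds on $\Omega'$ and $X$, this supremum has $L^2$ norm at most $C\sqrt{R/\ell}$. So (20) gives $\Pr(N'>0)\le C\kappa\sqrt{R/\ell}$, and

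$$EN_R^2\ge\frac{(EN')^2}{\Pr(N'>0)}\ge c\sqrt{R/\ell}\;EN_R .$$

On the other hand, $EN_R\le C\kappa R/\ell\le C\sqrt{R/\xi}\sqrt{R/\ell}$. For small $R/\xi$ this gives (7), and the theorem is proved.

We now return to the original units and extract the scaling laws for the protocol (2). The delay is

$$t_*\simeq\tfrac14\ln(1/T)\quad(\tau_+\text{ bounded}),\qquad t_*=\Big[\tfrac12\tau_+\ln\frac1{T\tau_+^{3/4}}\Big]^{1/2}\quad(\tau_+\ge\Lambda).$$

In case (a), $\theta=\min(\tau_-^{1/2},\,T^{-2/3},\,(L/T)^{1/2})$. When $\alpha^2\theta\to0$, (13) and (15) allow us to replace $\rho$ by its Gaussian value,

$$\rho^{-2}\simeq4\pi T\int_0^\infty e^{-2s^2/\tau_-}\,p_{2s}(0)\,ds.\tag{30}$$

For a large system $p_{2s}(0)\simeq(8\pi s)^{-1/2}$, and (6) becomes

$$n\simeq\frac{2^{1/8}}{\pi\,\Gamma(1/4)^{1/2}}\;\tau_-^{-1/8}\,t_*^{-1/4},\qquad t_*^2\ll\tau_-\ll\min(T^{-4/3},L^4).\tag{31}$$

This is an eighth root law for actual kinks. In the two regimes of $\tau_+$ it reads, with rounded coefficients,

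$$n\simeq\frac{0.258}{\tau_-^{1/8}\,[\ln(1/T)]^{1/4}},\qquad\qquad n\simeq\frac{0.199}{\big[\tau_-\tau_+\ln\big(1/(T\tau_+^{3/4})\big)\big]^{1/8}}.\tag{32}$$

Formulas (8) and (31) combine into a crossover valid for all $\tau_-\ll\min(T^{-4/3},L^4)$:

$$n\simeq\frac{F(\tau_-/t_*^2)}{2\pi\sqrt{t_*}},\qquad F(\lambda)^2=\frac{\int_0^\infty e^{-2s^2/\lambda}(1+s)^{-3/2}ds}{\int_0^\infty e^{-2s^2/\lambda}(1+s)^{-1/2}ds}.\tag{33}$$

Here $F\to1$ as $\lambda\to0$, and $F$ decays like $\lambda^{-1/8}$ at infinity.

The decrease does not continue indefinitely. Let $\tau_-\gg T^{-4/3}$ and $L\gg T^{-1/3}$, so that $\alpha^2\theta=1$. Let $\phi^{\rm eq}$ be the stationary solution with $a\equiv0$ and the same noise. By (10), $V=\|\phi-\phi^{\rm eq}\|_2$ obeys $\dot V\le-V^3/2+Ca\alpha$. Integration from time $-k\theta$ gives

$$V(0)/\alpha\le k^{-1/2}+Ck^2\theta^2/\tau_-\qquad\text{for every }k>0 .$$

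So $V(0)=o(\alpha)$. Since (15) holds for both fields, $\rho$ may be computed in equilibrium.

The Gibbs weight is $\exp[-\int(\phi'^2+\phi^4)\,dx/2T]$. In the variable $q=T^{-1/3}\phi$, its transfer operator [14] is generated by $\frac12T^{1/3}(-\partial_q^2+q^4)$. If $\chi$ is the normalized ground state of $-\partial_q^2+q^4$, then $\rho\simeq T^{-1/3}\chi(0)^2$ and

$$n\simeq\frac{\chi(0)^2\,T^{1/6}}{(2\pi^3t_*)^{1/4}}.\tag{34}$$

This plateau is independent of $\tau_-$. It is absent from the linearized theory.

On a small ring the constant mode dominates (30), and $p_{2s}(0)$ may be replaced by $1/L$. We obtain

$$n\simeq\sqrt{\frac L{2\pi^3}}\;(\tau_-t_*)^{-1/4},\qquad t_*^2\ll L^4\ll\tau_-\ll L/T.\tag{35}$$

The exponent of $\tau_-$ changes from $1/8$ to $1/4$ at $\tau_-\sim L^4$, as anticipated in Ref. [4].

These results locate the disagreement between Refs. [2] and [4]. On a large ring, (6) says that the mean distance between kinks is of order $\sqrt{\xi\ell}$. This is the geometric mean of the length frozen before the transition and the diffusion length after it. The calculation of Ref. [4] has the same structure, with the kink width in place of $\ell$. That replacement costs only a logarithm when the second stage is fast.

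For $\tau_-=\tau_+$, however, $\tau_-/t_*^2\le1/\Lambda$, and $\ell$ exceeds $\xi$. Then (33) reduces to Lythe's $n\simeq1/(2\pi\sqrt{t_*})$ [5], which is a fourth root law for a slow quench. Formula (32) shows how that exponent splits into $1/8$ from each side of the transition.

The conclusion of Ref. [7], that the first rate is irrelevant, holds in the model (1) when $\tau_-\ll t_*^2$, and again on the plateau (34). It fails by an unbounded factor in between. The simulations of Ref. [7] typically used $T=0.01$, with quench times from 2 to 512, which leaves little room for the range (31). A slow approach also changes the statistics. The binomial law proposed for ordinary quenches [15] has a variance below its mean, whereas by (7) the ratio of variance to mean becomes arbitrarily large.

### Conclusion.

At weak noise the density of newly formed kinks in the nonlinear overdamped model is given by (6) and (8), for any ratio of the two quench rates. In a large system it is independent of $\tau_-$ below $t_*^2$, decays like $\tau_-^{-1/8}$ up to $T^{-4/3}$, and is constant beyond. The eighth root can be tested by cooling slowly to the critical point and quickly afterwards. The results concern the formation window (5) and do not describe later coarsening.

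**References**

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985); Phys. Rep. **276**, 177 (1996).

[3] P. Laguna and W. H. Zurek, Phys. Rev. Lett. **78**, 2519 (1997).

[4] J. Dziarmaga, *Density of kinks just after a quench in an overdamped system*, arXiv:cond-mat/9802213.

[5] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); E. Moro and G. Lythe, Phys. Rev. E **59**, R1303 (1999).

[6] P. M. Chesler, A. M. García-García and H. Liu, Phys. Rev. X **5**, 021015 (2015).

[7] N. D. Antunes, P. Gandra and R. J. Rivers, *Domain formation: decided before, or after the transition?*, arXiv:hep-ph/0504004.

[8] S. Brassesco, G. Valle and M. E. Vares, *Onset of pattern formation for the stochastic Allen–Cahn equation*, arXiv:2311.05526.

[9] M. Hairer, K. Lê and T. Rosati, *The Allen–Cahn equation with generic initial datum*, arXiv:2201.08426.

[10] M. Wschebor, Ann. Fac. Sci. Toulouse Math. **15**, 125 (2006).

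[11] J.-M. Bismut, Z. Wahrsch. Verw. Gebiete **56**, 469 (1981); D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 1.3.

[12] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[13] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[14] D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B **6**, 3409 (1972).

[15] F. J. Gómez-Ruiz, J. J. Mayo and A. del Campo, Phys. Rev. Lett. **124**, 240602 (2020).
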